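\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[round]{natbib}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\bs}{\boldsymbol}
\newcommand{\A}{{\bs A}}
\newcommand{\B}{{\bs B}}
\newcommand{\bG}{{\bs G}}
\newcommand{\I}{{\bs I}}
\newcommand{\bS}{{\bs S}}
\newcommand{\X}{{\bs X}}
\newcommand{\x}{{\bs x}}
\newcommand{\y}{{\bs y}}
\newcommand{\z}{{\bs z}}
\newcommand{\bt}{{\bs t}}
\newcommand{\bu}{{\bs u}}
\newcommand{\bv}{{\bs v}}
\newcommand{\bbeta}{{\bs \beta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{{\bs \varepsilon}}
\newcommand{\bSigma}{{\bs \Sigma}}
\newcommand{\bbSigma}{\overline{\bs \Sigma}}
\newcommand{\lu}{\underline{\ell}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\E}{{\rm E}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\GWASH}{{\rm GWASH}}
\newcommand{\LDSC}{{\rm LDSC}}
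\newcommand{\tendp}{\stackrel{P}{\longrightarrow}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A short proof of consistency for heritability estimators\\ based on summary statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linkage disequilibrium score (LDSC) regression and the GWAS heritability (GWASH) estimator use summary statistics to estimate the fraction of variance explained by a high-dimensional linear model. Azriel, Davenport and Schwartzman proved that both are consistent when the predictors are weakly dependent and the effects have bounded kurtosis. We give a short, self-contained proof of their result, including the mean-square convergence of the numerators and denominators. One leave-one-out estimate, applied to three different outcomes, covers both estimators and makes no distinction between Gaussian and non-Gaussian predictors. The proof also shows that their assumption on the covariances of products of predictors can be dropped. As a by-product, their necessary conditions for consistency extend from Gaussian predictors to all predictors with bounded fourth moments.
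\end{abstract}

\section{Introduction}

The heritability of a trait is the share of its variance that can be attributed to genetic predictors. In Genome-Wide Association Studies (GWAS) it is estimated from a linear model that typically has more predictors than subjects. The individual data are often unavailable. What the analyst has instead is a marginal association statistic for each predictor, together with linkage disequilibrium (LD) scores, which summarize the correlations among the predictors and are computed from a separate reference sample.

Two estimators that use only this information are LDSC regression \citep{Bulik:2015} and GWASH \citep{GWASH:2019}. Each is the ratio of two averages over the predictors. The main result of \citet{ADS}, referred to below as ADS, is that under weak dependence and bounded-kurtosis effects these averages converge in mean square and their ratio is consistent. It is stated in four versions, their Theorems 2--5, according to the estimator and to whether the predictors are Gaussian.

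The proof in ADS conditions on the predictors. The resulting conditional variance contains the fourth power of the sample covariance matrix, whose expected trace must then be bounded. Separate calculations give the covariances and the fourth moments of the sample LD scores. Altogether this takes a proposition and six lemmas, formulas for Wishart moments, and an enumeration of the coincidences among as many as eight subject indices.

We condition on the effects instead. The subjects are then independent, and the vector of association statistics is a sum of independent vectors. Deleting one subject changes its squared length by two terms, both of which are bounded by H\"older's inequality. The Efron--Stein inequality turns this into concentration (Lemma \ref{lem:main}). The denominators need no new calculation, because LD scores are themselves built from association statistics, with an artificial outcome in place of the trait. Table \ref{table:outcomes} lists the three outcomes that we use. The only moment of the sample covariance matrix that we compute is the second one, in \eqref{eq:SAS}.

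\begin{table}[ht]
\centering
\begin{tabular}{|l|l|c|l|}
\hline
Outcome & Quantity controlled & Norm & Proof \\
\hline\hline
The observed trait & Numerators & ${\cal L}_2$ & App. \ref{app:prop} \\
Sum of the predictors with random signs & GWASH denominator & ${\cal L}_2$ & App. \ref{app:GWASH} \\
The $j$-th predictor & $j$-th LD score & ${\cal L}_4$ & App. \ref{app:LDSC} \\
\hline
\end{tabular}
\caption{The three applications of Lemma \ref{lem:main}.}
\label{table:outcomes}
\end{table}

Among earlier works, ADS is the closest, and we know of no other proof at its level of generality. \citet{GWASH:2019} treat GWASH for Gaussian predictors, building on \citet{Dicker:2014}. For LDSC regression, \citet{Jiang2023} assume Gaussian errors and dependence of finite range, while \citet{Xue2023} assume fixed effects and Gaussian predictors with block-diagonal covariance. These papers also obtain limiting distributions, which we do not. More recently, \citet{Fan2026} study related moment estimators for sub-Gaussian effects and Gaussian errors.

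Several ingredients of our proof are borrowed. From ADS we keep the reduction of the LDSC numerator to a sum with deterministic weights, by centering the LD scores and using the independence of the reference sample. Our treatment of the GWASH denominator uses a special case of their formula for the conditional mean of the squared statistics, which refines one in \citet{Bulik:2015}. Regarding the association statistics as a sum over subjects is familiar from \citet{Kong2018} and from the link with Haseman--Elston regression \citep{BulikHE}. The concentration tool is the inequality of \citet{Efron1981} and its extension to higher moments \citep{BBLM2005}. Such inequalities have been applied to sample covariance matrices by \citet{ElKaroui2011} and \citet{Puchkin2023}, among others. We include a proof of the two cases that we need.

In summary, we prove the consistency theorems of ADS by one short argument and under fewer assumptions. The results are stated in Section \ref{sec:cons} and proved in Appendix \ref{app:proofs}.

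\section{The model and the essential conditions}

\subsection{The model}

For subjects $i=1,\ldots,n$, let $\x_i=(x_{i1},\ldots,x_{im})^T$ be iid vectors of predictors with mean zero and a covariance matrix $\bSigma$ whose diagonal entries equal one. The outcomes are
\begin{equation}\label{eq:model}
y_i=\x_i^T\bbeta+\eps_i, \qquad\text{that is,}\qquad \y=\X\bbeta+\beps,
\end{equation}
where $\X$ has rows $\x_i^T$, and $\X$, $\bbeta$ and $\beps$ are independent. The heritability is a constant $h^2\in[0,1]$. The effects $\beta_1,\ldots,\beta_m$ are iid with mean zero, variance $h^2/m$ and finite fourth moment $\kappa h^4/m^2$. Thus $\kappa\ge1$ is their kurtosis, and we set $\kappa=1$ if $h^2=0$. The errors are iid with mean zero, variance $1-h^2$ and bounded fourth moment. The distributions of $\x_i$ and $\beta_j$ may change with $m$.

All limits are taken as $m,n\to\infty$ with $m/n\to\lambda\in(0,\infty)$. The letters $C$ and $c$ denote positive constants that do not depend on $m$, $n$ or $j$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm, and $\|W\|_p=(\E|W|^p)^{1/p}$ for a random variable or vector $W$.

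\subsection{The essential conditions}

The population LD scores are $\ell_j:=(\bSigma^2)_{jj}=\sum_k\Sigma_{jk}^2$, so that $1\le\ell_j\le m$. We use three conditions.
\begin{itemize}
\item WD ({\em Weak dependence}): $\frac1m\sum_j\ell_j^2$ is bounded and $\tr(\bSigma^4)/m^2\to0$.
\item BKE ({\em Bounded-kurtosis effects}): $\kappa/m\to0$.
\item BM$_q$ ({\em Bounded moments}): $\max_j\|x_{1j}\|_q\le K$ for a constant $K\ge 1$.
\end{itemize}
Let $\rho:=\lambda_{\max}(\bSigma)/m$. Then $\rho\le1$, and WD implies $\rho\to0$ because $\rho^4\le\tr(\bSigma^4)/m^4$.

\section{The basic estimators}

\subsection{Definitions}

The association statistics, or correlation scores, are the entries $u_1,\ldots,u_m$ of
\[
\bu:=\frac{1}{\sqrt n}\X^T\y=\frac1{\sqrt n}\sum_{i=1}^n y_i\x_i .
\]
The reference sample $\X_R$ is a copy of $\X$ that is independent of $(\X,\bbeta,\beps)$. Put $\bS:=\X^T\X/n$ and $\bS_R:=\X_R^T\X_R/n$. The bias-corrected LD scores and their expectations are
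\[
\hat\ell_{j,R}:=(\bS_R^2)_{jj}-\frac mn,\qquad \lu_j:=\E(\hat\ell_{j,R}).
\]
The GWASH estimator is $\hat h^2_\GWASH:=N_\GWASH/D_\GWASH$, and the LDSC regression estimator with fixed intercept is $\hat h^2_\LDSC:=N_\LDSC/D_\LDSC$, where
\begin{align*}
N_\GWASH&:=\frac1m\sum_{j=1}^m(u_j^2-1), & D_\GWASH&:=\frac1m\sum_{j=1}^m\frac nm\hat\ell_{j,R},\\
N_\LDSC&:=\frac1m\sum_{j=1}^m\hat\ell_{j,R}(u_j^2-1), & D_\LDSC&:=\frac1m\sum_{j=1}^m\frac nm\hat\ell_{j,R}^2 .
\end{align*}
A ratio may be given any value when its denominator is zero. The deterministic counterparts of the denominators are
\[
\nu_1:=\frac1m\sum_{j=1}^m\frac nm\lu_j,\qquad \nu_2:=\frac1m\sum_{j=1}^m\frac nm\lu_j^2 .
\]

\subsection{The expected LD scores}

Assume BM$_4$ and let $\A$ be a deterministic symmetric matrix. Separating the terms $i\ne i'$ and $i=i'$ in $\bS\A\bS=n^{-2}\sum_{i,i'}\x_i\x_i^T\A\x_{i'}\x_{i'}^T$ gives
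\begin{equation}\label{eq:SAS}
\E(\bS\A\bS)=\frac{n-1}{n}\bSigma\A\bSigma+\frac1n\E\left[(\x_1^T\A\x_1)\,\x_1\x_1^T\right].
\end{equation}
With $\A=\I$ we obtain $\lu_j=(1-1/n)\ell_j+[\E(x_{1j}^2|\x_1|^2)-m]/n$. Since $\E(x_{1j}^2|\x_1|^2)\le K^4m$ and $\E|\x_1|^4\ge m^2$,
\begin{equation}\label{eq:lu}
|\lu_j-\ell_j|\le C \qquad\text{and}\qquad \frac1m\sum_{j=1}^m\lu_j\ge1-\frac1n .
\end{equation}
In particular $\nu_1$ stays bounded away from zero, and so does $\nu_2$ by the Cauchy--Schwarz inequality. For Gaussian predictors $\E(x_{1j}^2x_{1k}^2)=1+2\Sigma_{jk}^2$, and therefore $\lu_j=(1+1/n)\ell_j$.

\section{Consistency of the basic estimators}\label{sec:cons}

\subsection{Sufficient conditions}

Both estimators rest on the relation $\E(u_j^2)=1+h^2\frac nm\lu_j$. The following proposition says that the deviations from this relation average out against any bounded deterministic weights.

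\begin{proposition}\label{prop:weights}
Consider Model \eqref{eq:model} and assume WD, BKE and BM$_8$. Let $a_1,\ldots,a_m$ be deterministic numbers, possibly depending on $m$, with $\max_j|a_j|\le C$. Then
\[
\bigg\|\frac1m\sum_{j=1}^m a_j\Big(u_j^2-1-h^2\frac nm\lu_j\Big)\bigg\|_2\to0 .
\]
\end{proposition}

The next two theorems are the main result.

\begin{theorem}\label{thm:GWASH}
Consider Model \eqref{eq:model} and assume WD and BM$_8$.
\begin{enumerate}[(i)]
\item $\E(D_\GWASH-\nu_1)^2\to0$.
\item If BKE holds, then $\E(N_\GWASH-h^2\nu_1)^2\to0$.
\end{enumerate}
Consequently, $\hat h^2_\GWASH\tendp h^2$ under BKE.
\end{theorem}

\begin{theorem}\label{thm:LDSC}
Consider Model \eqref{eq:model} and assume WD, BM$_{16}$ and $\max_j\ell_j\le C$.
\begin{enumerate}[(i)]
\item $\E(D_\LDSC-\nu_2)^2\to0$.
\item If BKE holds, then $\E(N_\LDSC-h^2\nu_2)^2\to0$.
\end{enumerate}
Consequently, $\hat h^2_\LDSC\tendp h^2$ under BKE.
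\end{theorem}

In each theorem the last assertion follows from (i) and (ii), because $\nu_1$ and $\nu_2$ stay bounded away from zero.

\subsection{Gaussian and non-Gaussian predictors}

Table \ref{table:ADS} gives the hypotheses of the four theorems of ADS. There $\bbSigma$ has entries $|\Sigma_{jk}|$, and M(b) is the requirement that
\begin{equation}\label{eq:Mb}
|\Cov(x_{1j}x_{1j'},x_{1k}x_{1k'})|\le C\left(|\Sigma_{jk}\Sigma_{j'k'}|+|\Sigma_{jk'}\Sigma_{j'k}|\right)
\end{equation}
for all but $o(m^3)$ quadruples of indices. ADS state their moment bounds for products of $8$ or $16$ predictors, which by H\"older's inequality is equivalent to BM$_8$ or BM$_{16}$.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|l|l|l|l|}
\hline
ADS & Estimator & Predictors & Dependence & Convergent average \\
\hline\hline
Thm. 2 & GWASH & Gaussian & $\frac1m\sum_j\ell_j^2\le C$, \ $\tr(\bSigma^4)=o(m^2)$ & $\frac1m\sum_j\ell_j\to\mu$ \\
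Thm. 3 & GWASH & BM$_8$, M(b) & $\frac1m\sum_j\lu_j^2\le C$, \ $\tr(\bbSigma^4)=o(m^2)$ & $\frac1m\sum_j\lu_j\to\mu$ \\
Thm. 4 & LDSC & Gaussian & $\max_j\ell_j\le C$, \ $\tr(\bbSigma^4)=O(m)$ & $\frac1m\sum_j\ell_j^2\to\mu$ \\
Thm. 5 & LDSC & BM$_{16}$, M(b) & $\max_j\ell_j\le C$, \ $\tr(\bbSigma^4)=O(m)$ & $\frac1m\sum_j\lu_j^2\to\mu$ \\
\hline
\end{tabular}
\caption{The hypotheses of Theorems 2--5 of ADS.}
\label{table:ADS}
\end{table}

\begin{corollary}[Theorems 2--5 of ADS]\label{cor:ADS}
Assume the hypotheses in one row of Table \ref{table:ADS}, and let $N/D$ be the estimator in that row. Then $\E(D-\mu/\lambda)^2\to0$. If BKE also holds, then $\E(N-h^2\mu/\lambda)^2\to0$ and $N/D\tendp h^2$.
\end{corollary}

Indeed, Gaussian predictors satisfy BM$_q$ for every $q$. Each row implies WD, by \eqref{eq:lu} and the inequality $\tr(\bSigma^4)\le\tr(\bbSigma^4)$. The last column gives $\nu_1\to\mu/\lambda$ for GWASH and $\nu_2\to\mu/\lambda$ for LDSC, where in the Gaussian rows we use $\lu_j=(1+1/n)\ell_j$. The corollary is thus a special case of Theorems \ref{thm:GWASH} and \ref{thm:LDSC}.

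Condition M(b) does not follow from the other hypotheses. For example, index the predictors by the $m=2^d-1$ nonzero vectors $j\in\{0,1\}^d$ and let $x_{1j}=(-1)^{j^T\omega}$, with $\omega$ uniform on $\{0,1\}^d$. These predictors are bounded and $\bSigma=\I$, so both of our theorems apply. However, \eqref{eq:Mb} reads $1\le0$ for each of the $m(m-1)(m-3)$ quadruples of distinct indices that sum to zero modulo 2.

\subsection{Necessary conditions}

To study necessity, ADS truncate the LD scores from below and consider
\[
\bar h^2_\GWASH:=\frac{N_\GWASH}{\bar D},\qquad \bar D:=\frac1m\sum_{j=1}^m\frac nm\max(\hat\ell_{j,R},1).
\]
Their Corollary 1 gives necessary conditions for its consistency when the predictors are Gaussian, and they report simulations pointing to the same conclusion for other predictors. Conditioning on the effects gives a proof in general.

\begin{theorem}\label{thm:necessary}
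Consider Model \eqref{eq:model} with $h^2>0$ and assume BM$_4$. If $\E(\bar h^2_\GWASH-h^2)^2\to0$, then BKE holds and $\tr(\bSigma^4)/[\tr(\bSigma^2)]^2\to0$.
\end{theorem}

When $\frac1m\sum_j\ell_j^2$ is bounded, $\tr(\bSigma^2)$ is of order $m$, and these two conditions are exactly BKE and WD. The theorem is not a literal converse of Theorem \ref{thm:GWASH}, since it concerns the truncated estimator and convergence in mean square.

\section{Discussion}

\subsection{Summary}

The proof separates two sources of variation. The variation due to sampling the subjects vanishes when the relevant moments are bounded and $\lambda_{\max}(\bSigma)=o(m)$. The variation due to the effects is that of a single quadratic form in $\bbeta$ with a deterministic matrix. BKE controls the diagonal part of this form, and the condition on $\tr(\bSigma^4)$ controls the off-diagonal part. Both contributions to the variance are nonnegative, which explains why the same conditions appear as necessary ones.

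\subsection{Extensions}

We have considered only the basic estimators. ADS also analyze weighting, standardization in the sample and population stratification, and those results are not reproved here. Our bound on the sampling variation is crude, and a central limit theorem would require a finer one.

\appendix

\section{Proofs}\label{app:proofs}

Throughout, $\A={\rm diag}(a_1,\ldots,a_m)$ is deterministic with $\max_j|a_j|\le1$, and
\[
Q_\A:=\frac1m\bu^T\A\bu=\frac1m\sum_{j=1}^m a_ju_j^2 .
\]

\subsection{Proof of Proposition \ref{prop:weights}}\label{app:prop}

We begin with the Efron--Stein inequality and its fourth-moment version. Both are known; see \citet{BBLM2005} and \citet[Lemma 3.1]{ElKaroui2011}, and \citet{Rio2009} for a sharper form of the martingale step.

\begin{lemma}\label{lem:ES}
Let $p\in\{2,4\}$ and let $F,F_1,\ldots,F_n\in{\cal L}_p$ be functions of independent random elements $W_0,W_1,\ldots,W_n$, where $F_i$ does not depend on $W_i$. Then $\|F-\E(F|W_0)\|_p^2\le16\sum_{i=1}^n\|F-F_i\|_p^2$.
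\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem:ES}:}
Let $\E_i$ denote expectation given $W_0,\ldots,W_i$. Then $F-\E_0F$ is the sum of the martingale differences $d_i=(\E_i-\E_{i-1})F=(\E_i-\E_{i-1})(F-F_i)$, and $\|d_i\|_p\le2\|F-F_i\|_p$. It is therefore enough to show that $\|M+d\|_p^2\le\|M\|_p^2+4\|d\|_p^2$ for $M=d_1+\cdots+d_{i-1}$ and $d=d_i$. For $p=2$ this follows from $\E(Md)=0$. For $p=4$, we use $\E(M^3d)=0$ and $4Md^3\le2M^2d^2+2d^4$ to get
\[
\E(M+d)^4\le\E M^4+8\E(M^2d^2)+3\E d^4\le\left(\|M\|_4^2+4\|d\|_4^2\right)^2 .
\]
\qed

The second lemma is the main step. It does not require the entries of $\bbeta$ to be iid, and $\bbeta$ may be constant.

\begin{lemma}\label{lem:main}
Let $p\in\{2,4\}$ and assume BM$_{4p}$. Let $y_i=\x_i^T\bbeta+\eps_i$, where $\bbeta$ is any random vector independent of the iid pairs $(\x_i,\eps_i)$. Suppose that
\begin{equation}\label{eq:hyp}
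\|y_1\|_{2p}\le L,\qquad \|y_1\x_1\|_{2p}\le L\sqrt m,\qquad \|\E(Q_\I|\bbeta)\|_p\le L,
\end{equation}
and put $\eta:=\rho^{1/14}+n^{-1/2}$. There is a constant $C$, depending only on $K$ and $L$, such that
\[
\|Q_\A-\E(Q_\A|\bbeta)\|_p\le C\eta \qquad\text{whenever }\eta\le1/C .
\]
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem:main}:}
For a fixed vector $\bv$ we have $\|\x_1^T\bv\|_2\le\sqrt{\rho m}\,|\bv|$ and $\|\x_1^T\bv\|_{4p}\le K\sum_j|v_j|\le K\sqrt m\,|\bv|$. By H\"older's inequality, $\|\cdot\|_{2p}\le\|\cdot\|_2^\theta\,\|\cdot\|_{4p}^{1-\theta}$ with $\theta=1/(2p-1)\ge1/7$. Since $\rho\le1\le K$, it follows that
\begin{equation}\label{eq:linear}
\|\x_1^T\bv\|_{2p}\le K\rho^{1/14}\sqrt m\,|\bv| .
\end{equation}

We now delete the first subject. Write $\bu/\sqrt m=\z+\bt$, where
\[
\z:=\frac{y_1\x_1}{\sqrt{mn}},\qquad \bt:=\frac1{\sqrt{mn}}\sum_{i=2}^ny_i\x_i,
\qquad\text{so that}\qquad
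Q_\A-\bt^T\A\bt=\frac{2y_1\,\x_1^T\A\bt}{\sqrt{mn}}+\z^T\A\z .
\]
Here $\|\z\|_{2p}\le L/\sqrt n$, and hence $\|\bt\|_{2p}\le\|Q_\I\|_p^{1/2}+L$. The vector $\bt$ is a function of $\bbeta$ and the other subjects, so it is independent of $\x_1$. We may therefore apply \eqref{eq:linear} conditionally on $\bt$, with $\bv=\A\bt$, to obtain $\|\x_1^T\A\bt\|_{2p}\le K\rho^{1/14}\sqrt m\,\|\bt\|_{2p}$. The Cauchy--Schwarz inequality then gives
\[
\|Q_\A-\bt^T\A\bt\|_p\le\frac{2LK\rho^{1/14}}{\sqrt n}\left(\|Q_\I\|_p^{1/2}+L\right)+\frac{L^2}{n}.
\]
The same bound holds when any other subject is deleted. By Lemma \ref{lem:ES} with $W_0=\bbeta$ and $W_i=(\x_i,\eps_i)$,
\begin{equation}\label{eq:self}
\|Q_\A-\E(Q_\A|\bbeta)\|_p\le C_0\eta\left(1+\|Q_\I\|_p\right),
\end{equation}
where $C_0$ depends only on $K$ and $L$.

It remains to bound $\|Q_\I\|_p$, which is finite because each $y_i\x_i$ is in ${\cal L}_{2p}$. If $C_0\eta\le1/2$, then \eqref{eq:self} with $\A=\I$ gives $\|Q_\I\|_p\le L+\frac12(1+\|Q_\I\|_p)$, that is, $\|Q_\I\|_p\le2L+1$. Substituting this into \eqref{eq:self} proves the lemma with $C=(2L+2)C_0$. \qed

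\vspace{2mm}
\noindent{\bf Proof of Proposition \ref{prop:weights}:}
After rescaling we may assume that $\max_j|a_j|\le1$.

{\em The conditional mean.} Since $\bu=\sqrt n\,\bS\bbeta+\X^T\beps/\sqrt n$,
\begin{equation}\label{eq:condmean}
\E(Q_\A|\bbeta)=\bbeta^T\B\bbeta+(1-h^2)\frac{\tr(\A)}m,\qquad \B:=\frac nm\E(\bS\A\bS).
\end{equation}
We have $\tr(\B)=\frac nm\sum_ja_j\E(\bS^2)_{jj}=\sum_ja_j(\frac nm\lu_j+1)$, and therefore
\[
\E(Q_\A)=\frac1m\sum_{j=1}^ma_j\Big(1+h^2\frac nm\lu_j\Big).
\]
The proposition thus asserts that $\Var(Q_\A)\to0$.

{\em Variation due to the effects.} The variables $\beta_j\beta_k$, $j\le k$, are uncorrelated, so
\begin{equation}\label{eq:quad}
\Var(\bbeta^T\B\bbeta)=\frac{h^4}{m^2}\Big[(\kappa-1)\sum_jB_{jj}^2+2\sum_{j\ne k}B_{jk}^2\Big].
\end{equation}
By \eqref{eq:SAS},
\begin{equation}\label{eq:B}
\B=\frac{n-1}m\bSigma\A\bSigma+\bG,\qquad \bG:=\E(g\,\x_1\x_1^T),\qquad g:=\frac{\x_1^T\A\x_1}{m}.
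\end{equation}
On the diagonal this gives
\begin{equation}\label{eq:Bdiag}
|B_{jj}|\le\frac nm\ell_j+K^4\le C\ell_j .
\end{equation}
Next, $\|\bSigma\A\bSigma\|_F^2=\sum_{j,k}a_ja_k[(\bSigma^2)_{jk}]^2\le\tr(\bSigma^4)$. Also, for every unit vector $\bv$,
\[
|(\bG\bv)_j|\le\|g\|_4\,\|x_{1j}\|_4\,\|\x_1^T\bv\|_2\le K^3\sqrt{\rho m}.
\]
Each row of $\bG$ thus has length at most $K^3\sqrt{\rho m}$, and $\|\bG\|_F^2\le K^6\rho m^2$. Inserting these bounds into \eqref{eq:quad} and using WD and BKE,
\begin{equation}\label{eq:effects}
\Var[\E(Q_\A|\bbeta)]\le C\bigg(\frac\kappa m\cdot\frac1m\sum_{j=1}^m\ell_j^2+\frac{\tr(\bSigma^4)}{m^2}+\rho\bigg)\to0 .
\end{equation}

{\em Variation due to the subjects.} We check \eqref{eq:hyp} with $p=2$. The mean $\E(Q_\I)=1+h^2\nu_1$ is bounded by WD and \eqref{eq:lu}, so the third bound follows from \eqref{eq:effects}. For the other two, let $w:=\frac1m\sum_jx_{1j}^4$. Then $|\x_1|^4\le m^2w$ and $\E(w^2)\le K^8$, while
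\[
\E[(\x_1^T\bbeta)^4\mid\x_1]\le\frac{\kappa}{m^2}\sum_{j=1}^mx_{1j}^4+\frac{3}{m^2}|\x_1|^4\le\Big(\frac\kappa m+3\Big)w .
\]
Hence $\E(y_1^4|\x_1)\le C(1+w)$. It follows that $\E(y_1^4)\le C$ and $\E|y_1\x_1|^4\le Cm^2\,\E[(1+w)w]\le Cm^2$.

Since $\eta\to0$, Lemma \ref{lem:main} gives $\|Q_\A-\E(Q_\A|\bbeta)\|_2\to0$. Together with \eqref{eq:effects}, this shows that $\Var(Q_\A)\to0$. \qed

\subsection{Proof of Theorem \ref{thm:GWASH}}\label{app:GWASH}

\noindent{\bf Proof of Part (i):}
Give the reference sample the artificial outcome $\y^*:=\X_R\bbeta^*$, where the $\beta_j^*$ are iid, uniform on $\{-m^{-1/2},m^{-1/2}\}$ and independent of $\X_R$. This is Model \eqref{eq:model} with $h^2=1$, $\kappa=1$ and no errors, so BKE holds for it. By Proposition \ref{prop:weights} with $a_j=1$, its GWASH numerator $N^*=\frac nm|\bS_R\bbeta^*|^2-1$ satisfies $\|N^*-\nu_1\|_2\to0$. Moreover,
\[
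\E(N^*|\X_R)=\frac n{m^2}\tr(\bS_R^2)-1=D_\GWASH .
\]
By Jensen's inequality, $\|D_\GWASH-\nu_1\|_2\le\|N^*-\nu_1\|_2\to0$.

\noindent{\bf Proof of Part (ii):} This is Proposition \ref{prop:weights} with $a_j=1$. \qed

\subsection{Proof of Theorem \ref{thm:LDSC}}\label{app:LDSC}

By \eqref{eq:lu} we have $\max_j|\lu_j|\le C$. Put $Z_j:=\hat\ell_{j,R}-\lu_j$. We apply Lemma \ref{lem:main} to the reference sample, with $p=4$, no errors, and $\bbeta$ equal to the $j$-th coordinate vector. The outcome is then the $j$-th predictor, and
\[
Q_\I=\frac nm(\bS_R^2)_{jj}=\frac nm\hat\ell_{j,R}+1 .
\]
Its mean $\frac nm\lu_j+1$ is bounded. Also $\|x_{1j}\|_8\le K$ and $\|x_{1j}\x_1\|_8\le\|x_{1j}\|_{16}\|\x_1\|_{16}\le K^2\sqrt m$. So \eqref{eq:hyp} holds with a constant $L$ that does not depend on $j$, and the lemma yields
\[
\delta:=\max_j\|Z_j\|_4\to0 .
\]

\noindent{\bf Proof of Part (i):}
Since $\hat\ell_{j,R}^2-\lu_j^2=2\lu_jZ_j+Z_j^2$, the triangle inequality gives $\|D_\LDSC-\nu_2\|_2\le C(\delta+\delta^2)\to0$.

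\noindent{\bf Proof of Part (ii):}
As in ADS, write
\[
N_\LDSC=\frac1m\sum_{j=1}^m\lu_j(u_j^2-1)+V,\qquad V:=\frac1m\sum_{j=1}^mZ_j(u_j^2-1).
\]
By Proposition \ref{prop:weights} with $a_j=\lu_j$, the first term differs from $h^2\nu_2$ by a quantity that tends to zero in ${\cal L}_2$. The $Z_j$ are independent of $\bu$, so the triangle inequality, applied conditionally on $\bu$, gives
\[
[\E(V^2|\bu)]^{1/2}\le\frac\delta m\sum_{j=1}^m(u_j^2+1)=\delta\,(N_\GWASH+2).
\]
By Theorem \ref{thm:GWASH}(ii), $N_\GWASH$ is bounded in ${\cal L}_2$. Hence $\|V\|_2\le C\delta\to0$. \qed

\subsection{Proof of Theorem \ref{thm:necessary}}

Let $\tau:=\tr(\bSigma^2)=\sum_j\ell_j\ge m$. We use \eqref{eq:condmean}--\eqref{eq:Bdiag} with $\A=\I$; these relations require only BM$_4$.

We have $\bar D\ge n/m$. Since $\max(\hat\ell_{j,R},1)\le1+(\bS_R^2)_{jj}$, we also have $\E(\bar D)\le C\tau/m$ by \eqref{eq:lu}. The reference sample is independent of $(\X,\bbeta,\beps)$, so $\E(\bar h^2_\GWASH|\bbeta)=\E(1/\bar D)\,\E(N_\GWASH|\bbeta)$. Jensen's inequality gives $\E(1/\bar D)\ge1/\E(\bar D)$, and then by \eqref{eq:quad}
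\begin{equation}\label{eq:lower}
\E(\bar h^2_\GWASH-h^2)^2\ge\Var\left[\E(\bar h^2_\GWASH|\bbeta)\right]
\ge\frac{c\,h^4}{\tau^2}\Big[(\kappa-1)\sum_jB_{jj}^2+2\sum_{j\ne k}B_{jk}^2\Big].
\end{equation}
Both terms in the brackets are nonnegative, so each of them is $o(\tau^2)$.

For $\A=\I$ the matrix $\bG$ in \eqref{eq:B} is positive semidefinite. Therefore $\tr(\B)\ge c\tau$ and $\|\B\|_F^2\ge c\,\tr(\bSigma^4)$. The first of these bounds gives $\sum_jB_{jj}^2\ge[\tr(\B)]^2/m\ge c\tau^2/m$. Hence $(\kappa-1)/m\to0$, which is BKE.

Finally, $\ell_j=(\bSigma^2)_{jj}\le\lambda_{\max}(\bSigma)\Sigma_{jj}\le\sqrt\tau$. By \eqref{eq:Bdiag}, $\sum_jB_{jj}^2\le C\sum_j\ell_j^2\le C\tau^{3/2}=o(\tau^2)$. Combining this with the second term in \eqref{eq:lower}, we obtain $\tr(\bSigma^4)\le C\|\B\|_F^2=o(\tau^2)$. \qed

\end{document}
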